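\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\mO}{\mathcal O}
\newcommand{\mM}{\mathcal M}
\newcommand{\mK}{\mathcal K}
\newcommand{\mF}{\mathcal F}
\newcommand{\sG}{\mathscr G}
\newcommand{\Ov}{\hat{\mathcal O}^{\mathrm{vir}}}
\newcommand{\sq}{\mathsf q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
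\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Self-Dual Sheaves of Points on Calabi--Yau 4-Folds via Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Length $n$ sheaves with a symmetric self-duality on a Calabi--Yau 4-fold form a stack of virtual dimension $4n$, the dimension of the space of $n$ points. We construct its twisted virtual structure sheaf and study its K-theoretic descendent invariants for all $n$. On $\CC^4$, with the torus preserving a symplectic form, we prove that all of them are given by one Cauchy determinant indexed by rectangles. This has two consequences.
\begin{enumerate}[label=\roman*)]
\item On every projective Calabi--Yau 4-fold $X$, the determinant computes all descendents of bundles $E$ with $c_1(E)\cdot c_3(X)=0$. For holomorphic symplectic 4-folds this is no restriction.
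\item The cohomological limit is a KP tau function whose wave function is Nekrasov's $SU(2)$ partition function. We use this to find closed formulae for Segre series.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Donaldson--Thomas \cite{DT} suggested that counting bundles on a Calabi--Yau 4-fold should be a complex analogue of Donaldson theory. The virtual classes were constructed by Borisov--Joyce \cite{BJ} and Oh--Thomas \cite{OT}, and for Hilbert schemes of points the theory is now well understood. Bojko \cite{Bo} derived all descendent integrals from a wall-crossing conjecture, which Bojko--Kuhn--Liu--Thimm \cite{BKLT} have since proved. Kool--Rennemo \cite{KR} proved Nekrasov's formula on $\CC^4$.

Two of the models for \cite{Bo} were Donaldson invariants and Lehn's formula \cite{Le,MOP,Vo} for Segre numbers of surfaces. The 4-fold invariants turned out to be much coarser than either. The virtual class of $\mathrm{Hilb}^n(X)$ has dimension $n$ instead of $4n$, and a tautological insertion enters only through its rank and the number $c_1(E)\cdot c_3(X)$. In this paper we replace the structure group $\GL(n)$ by $O(n)$. The resulting theory has the full dimension $4n$, it sees the other Chern numbers, and it is governed by equivariant Donaldson theory.

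\paragraph{Self-dual sheaves}
A Calabi--Yau 4-fold is a smooth 4-fold $X$ with a holomorphic volume form. Let $\mM_n(X)$ be the stack of length $n$ sheaves $F$ together with a non-degenerate symmetric form on $V=H^0(F)$ for which local functions act by self-adjoint operators. A vector bundle $E$ on $X$ gives a tautological bundle $E^{[n]}$ with fibre $H^0(F\otimes E)$.

The stack $\mM_n(\CC^4)$ parametrizes four commuting symmetric matrices modulo $O(n)$. The commutators form an isotropic section of $\wedge^2V\otimes\wedge^2\CC^4$, so the virtual dimension is
\[
4\dim\Sym^2V-3\dim\wedge^2V-\dim O(n)=4n .
\]
The spinor complex of this section defines the twisted virtual structure sheaf $\Ov$.

\paragraph{Descendents on $\CC^4$}
Let $T=\{t_1t_3=t_2t_4=1\}$ be the torus preserving $dx_1\wedge dx_3+dx_2\wedge dx_4$. Put $\KK=\CC(t_1^{1/2},t_2^{1/2})$ and $[x]=x^{1/2}-x^{-1/2}$.

A \emph{signed rectangle} is a triple $\alpha=(k,l,\pm)$ with $k,l\ge1$. Its size is $|\alpha|=kl$. Let $V_\alpha$ be the semisimple conjugacy class in $O(kl)$ with eigenvalues
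\[
\pm\, t_1^{\,i-\frac{k-1}2}t_2^{\,j-\frac{l-1}2},\qquad 0\le i<k,\quad 0\le j<l ,
\]
and set
\begin{gather*}
z_\alpha=\pm\big(t_1^{k/2}t_2^{l/2}+t_1^{-k/2}t_2^{-l/2}\big),\qquad
z'_\alpha=\pm\big(t_1^{k/2}t_2^{-l/2}+t_1^{-k/2}t_2^{l/2}\big),\\
\rho_\alpha=\pm\frac{(-1)^{kl-1}}{2}\prod_{\substack{-k<i\le k,\ -l<j\le l\\ (i,j)\ne(0,0),(k,l)}}\frac1{[t_1^it_2^j]} .
\end{gather*}
For a power series $R(x)$ in $q$, divisible by $q$ and with coefficients in $\KK[x^{\pm1}]$, define
\begin{equation}\label{tau}
\tau[R]=\det\Big(\delta_{\alpha\beta}+\frac{\rho_\beta\det R(V_\beta)}{z_\beta-z'_\alpha}\Big)_{\alpha,\beta}.
\end{equation}
Only finitely many signed rectangles contribute to each power of $q$. Further formal parameters in $R$ are allowed. Our main result is the following.

\begin{theorem}\label{thmdet}
For every such $R$,
\[
\sum_{n\ge0}\chi\big(\mM_n(\CC^4),\Ov\otimes\det R(V)\big)=\tau[R].
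\]
Equivalently, for every virtual representation $f$ of $O(n)$,
\begin{equation}\label{minors}
\chi\big(\mM_n(\CC^4),\Ov\otimes f\big)=\sum_{S}\det\Big(\frac{\rho_\beta}{z_\beta-z'_\alpha}\Big)_{\alpha,\beta\in S}\ f\Big(\bigoplus_{\alpha\in S}V_\alpha\Big),
\end{equation}
where $S$ runs over sets of distinct signed rectangles of total size $n$.
\end{theorem}

So sets of signed rectangles, counted by $\prod_{k,l}(1+q^{kl})^2$, take the place of solid partitions. They do not arise as fixed points of $T$ on the good moduli space $\Sym^n\CC^4$, which has only one.

\paragraph{Projective 4-folds}
In §\ref{secglobal} we construct $\Ov$ on $\mM_n(X)$ for every Calabi--Yau 4-fold. Write $\Lambda_y=\sum_i(-y)^i\wedge^i$, so that $\Lambda_y^{-1}=\sum_iy^i\Sym^i$. For vector bundles $E_1,\dots,E_M$ and exponents $e_j=\pm1$, put
\[
K_X(q,\vec y)=\sum_{n\ge0}q^n\chi\Big(\mM_n(X),\Ov\otimes\bigotimes_j\Lambda_{y_j}\big(E_j^{[n]}\big)^{e_j}\Big).
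\]
Every descendent invariant is a linear combination of coefficients of such series. We write $\Exp$ for the plethystic exponential and $\Log$ for its inverse.

\begin{theorem}\label{thmproj}
There is a power series $\sG$ in $q,\vec y$, whose coefficients are virtual representations of $\SL_4\times\prod_j\GL_{\mathrm{rk}E_j}$, such that
\[
K_X(-q,\vec y)=\Exp\chi\big(X,\sG(TX,E_1,\dots,E_M)\big)
\]
for all projective Calabi--Yau 4-folds $X$. If $u_{ji}$ are the weights of $\GL_{\mathrm{rk}E_j}$, then
\begin{equation}\label{G}
\sG|_T=[t_1]^2[t_2]^2\,\Log\,\tau\Big[-q\prod_{i,j}(1-y_ju_{ji}x)^{e_j}\Big].
\end{equation}
When $c_1(E_j)\cdot c_3(X)=0$ for all $j$, formula \eqref{G} determines $K_X$.
\end{theorem}

The last hypothesis describes exactly the case in which the tautological series of \cite{Bo} are forced to be trivial.

\paragraph{4D-2D correspondence}
Put $t_i=e^{\beta\epsilon_i}$ and $\hbar=\epsilon_1\epsilon_2$. As $\beta\to0$, the block of \eqref{tau} with sign $+$ has a limit $\mathsf Z[\mathsf R]$, which depends on a power series $\mathsf R(\phi)$. It is written out in §\ref{seckp}. Let $Z^{\mathrm{Nek}}(a,\mathfrak q)=\sum_n\mathfrak q^n\int_{M(2,n)}1$ be Nekrasov's partition function of framed rank 2 sheaves on $\mathbb P^2$.

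\begin{theorem}\label{thmkp}
In linear coordinates $s_1,s_2,\dots$ on the space of series $\log\big(\mathsf R(\phi)\mathsf R(-\phi)\big)$, the series $\mathsf Z$ is a tau function of the KP hierarchy with spectral parameter $z=a^2$. At $s_1=-\log q$ and $s_2=s_3=\dots=0$, its wave function is $q^{-z/\hbar}Z^{\mathrm{Nek}}(a,-q)$.
\end{theorem}

\paragraph{Segre series of all ranks}
Let $L$ be a line bundle, let $r\ge1$, and put $N=r+4$. The \emph{virtual Segre numbers} of $L^{\oplus r}$ are
\[
S_n=\lim_{y\to1}\,(1-y)^{Nn}\,\chi\Big(\mM_n(X),\Ov\otimes\Lambda_y\big(L^{[n]}\big)^{-r}\Big).
\]
To state the answer, define $g$ by $g+g^{-1}=-r-2$ and put
\begin{gather*}
D_k=1+(r+2)p^k+p^{2k},\qquad
\nu=1+2N\sum_{k>0}\frac{p^k}{D_k},\qquad
\lambda_j=N\sum_{k>0}\frac{k^jp^k(1+p^k)}{(1-p^k)D_k},\\
\mathsf E_2=1-24\sum_{k>0}\frac{kp^k}{1-p^k},\qquad
\mathsf e=1+8\sum_{k>0}\frac{p^k}{(1+p^k)^2},\qquad \theta=q\frac{\partial}{\partial q}.
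\end{gather*}

\begin{theorem}\label{thmsegre}
Let $X$ be a projective Calabi--Yau 4-fold with $c_1(L)\cdot c_3(X)=0$. Then the limits $S_n$ exist and
\[
\sum_{n\ge0}S_nq^n=\exp\int_X\big(\mF_0+c_2\mF_2+c_2^2\mF_{22}+c_4\mF_4\big)\Big|_{m=1-c_1(L)} ,
\]
where the four series in $q$ and $m^{-1}$ are the Taylor coefficients in
\[
\hbar^2\log\mathsf Z\big[q(m-\phi)^{-r}\big]=\mF_0-(\epsilon_1^2+\epsilon_2^2)\mF_2+(\epsilon_1^2+\epsilon_2^2)^2\mF_{22}+\hbar^2\mF_4+\cdots .
\]
Under the change of variables
\begin{equation}\label{change}
\frac q{m^N}=-\frac{16p}{\nu^N}\prod_{j>0}(1-p^j)^{N(g^j+g^{-j})},
\end{equation}
the first two are given by
\begin{align}
\theta^2\mF_0&=\frac{m^4}{3\nu^4}\Big(p\frac{d\mathsf E_2}{dp}+12\lambda_1^2+2\mathsf E_2\lambda_1-2\lambda_3\Big),\label{F0}\\
\theta\mF_2&=\frac{m^2}{24\nu^2}\Big(\mathsf E_2-(r+1)\mathsf e+4(2-r)\lambda_1+r\nu^2\Big).\label{F2}
\end{align}
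\end{theorem}

For $r=1$, which corresponds to Lehn's case, $-g$ is the square of the golden ratio and the exponents in \eqref{change} are multiples of Lucas numbers.

\paragraph{Earlier work and limitations}
The cohomological integrals on $\CC^4$ are known in physics as D-instanton integrals on an O7-plane. They were evaluated for small $n$ by Bill\'o et al.\ \cite{Bi} and Fucito--Morales--Poghossian \cite{FMP}. Hwang--Kim--Kim--Park \cite{HKKP} proposed plethystic formulae in K-theory for a few special insertions.

Our proof adds a plane carrying an $Sp(1)$ bundle. This is the probe of Banks--Douglas--Seiberg \cite{BDS}, which was used in \cite{BGLP,FMR} to relate such integrals to Seiberg--Witten curves. The numbers $\rho_\alpha$ are the K-theoretic form of the residues in Zamolodchikov's recursion. That recursion was proposed for Nekrasov functions by Poghossian \cite{Po} and proved by contour integration in \cite{FL,HJS}. The new point is that it holds on $\CC^4$ with arbitrary descendents and closes up on $T$.

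The sheaf $\Ov$ follows the recipe of \cite{OT} in the form given by Kuhn \cite{Ku}, and the passage from $\CC^4$ to $X$ follows Okounkov's strategy for 3-folds \cite[§5.3]{Ok}. Self-dual objects in dimension three are treated by Bu \cite{Bu}, and the geometry of commuting symmetric matrices by Jelisiejew \cite{Je}. A different KP structure for D-particle integrals appears in \cite{KKN}.

Our solution is incomplete in two ways. We do not compute the invariants for the full three-dimensional Calabi--Yau torus, so the coefficient of $c_1(E_j)\cdot c_3(X)$ in Theorem \ref{thmproj} is undetermined. Also, $\mF_{22}$ and $\mF_4$ are given only through the determinant.

\begin{question}
Is the coefficient of $c_1(E_j)\cdot c_3(X)$ given by the universal transformation of \cite{Bo}?
\end{question}

\section*{Notation}
\begin{center}\small
\begin{tabular}{p{3cm}p{10.5cm}}
$V$, $G$ & An $n$-dimensional orthogonal space and the group $O(V)$.\\
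$\Sym^2V$, $\wedge^2V$ & The self-adjoint and the skew endomorphisms of $V$.\\
$\kappa$, $\kappa'$ & The characters $(t_1t_2)^{1/2}$ and $(t_1/t_2)^{1/2}$. Tori are replaced by finite covers when square roots are needed.\\
$\la f\ra_n$, $\la f\ra_n^w$ & Descendent invariants of $\CC^4$ without and with a plane.\\
$\psi^k$ & The Adams operations.
\end{tabular}
\end{center}

\section{Spinor complexes and their Euler characteristics}

We first collect the formal properties of spinor complexes. We then introduce the two matrix models that we need, and show that descendents satisfy a strong finiteness property on $T$.

\subsection{Models}

\begin{definition}
A \emph{model} consists of a torus $\mathsf T$, representations $U,\Lambda$ of $G\times\mathsf T$, and equivariant polynomial maps $\sigma:U\to\Lambda$ and $\sigma':U\to\Lambda^*$ with $\la\sigma',\sigma\ra=0$. Thus $s=(\sigma,\sigma')$ is an isotropic section of $\EE=\Lambda\oplus\Lambda^*$. Its \emph{spinor complex} is the 2-periodic complex
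\[
\mK=\mO_U\otimes\wedge^\bullet\Lambda^*\otimes(\det\Lambda/\det U)^{1/2},\qquad\text{with differential }\ \iota_\sigma+\sigma'\wedge .
\]
The square root is a character of $\mathsf T$, on which $G$ acts trivially.
\end{definition}

The cohomology of $\mK$ is a coherent sheaf on the zero scheme $Z$ of $s$. For a representation $f$ of $G\times\mathsf T$, the $G$-invariants of $(H^{\rm ev}-H^{\rm odd})\otimes f$ define a class in $K_0^{\mathsf T}(\bar Z)$, where $\bar Z=Z/\!\!/G$. By the localization theorem \cite{Th}, each isolated fixed point of $\bar Z$ contributes a rational function on $\mathsf T$. If $\bar Z^{\mathsf T}$ is finite, $\chi(\mK\otimes f)$ is the sum of these contributions.

\begin{lemma}\label{formal}
\begin{enumerate}[label=\roman*)]
\item Let $D\subset\mathsf T$ be an irreducible subvariety, and suppose that the closed subgroup generated by $D$ has finitely many fixed points on $\bar Z$. Then $\chi(\mK\otimes f)$ is regular at the generic point of $D$. If $D$ is a subtorus, the restriction is the Euler characteristic computed with $D$.
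\item Let $s$ depend polynomially on $\varepsilon\in\mathbb A^1$. If a connected component of the fixed locus of the total family $\bar Z$ is finite over $\mathbb A^1$, its contribution is independent of $\varepsilon$.
\item Suppose that $U=K_+\oplus K_-\oplus U'$ and $\Lambda=K_+\oplus K_-^*\oplus\Lambda'$, and that $s$ is the sum of the identity of $K_+\oplus K_-$ and a section defining a model on $(U',\Lambda')$. If $G$ acts trivially on $\det K_-$, the Euler characteristics of the two models differ by $(-1)^{\dim K_-}$.
\item The contribution of an isolated fixed point of $\bar Z$ can be computed on a Luna slice to the corresponding closed orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) is the localization theorem at the prime ideal of $D$. In ii), the long exact sequence shows that the class on a fibre is the Gysin restriction of the class of the family. The localized class pushes forward to $\mathbb A^1$, where all restrictions agree.

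In iii), the two extra tensor factors of $\mK$ are Koszul complexes. Their cohomology is $\CC$ in degree $0$ and $\det K_-$ in top degree, and the twist cancels $\det K_-$. Part iv) holds because a slice is strongly \'etale near the orbit \cite{Lu}. The twist is unchanged, since the tangent space to the orbit is self-dual.
\end{proof}

\subsection{Commuting symmetric matrices}

Let $X_1,\dots,X_4\in\Sym^2V$ have weights $t_1,\dots,t_4$. Let $I,J\in V$ have weights $\kappa w$ and $\kappa w^{-1}$, where $w$ is the character of a further $\CC^*$, and write $W=w+w^{-1}$. For $Y=(X_1,X_2,I,J)$ and $M\in\End V$, put
\[
MY=\big([M,X_1],[M,X_2],MI,MJ\big),\qquad \mu(Y)=[X_1,X_2]+IJ^{\top}-JI^{\top}.
\]
On $(\End V)^{2}\oplus V^{2}$ we use the symplectic form
\[
\omega(Y,Y')=\tr\big(X_1^\top X_2'-X_2^\top X_1'\big)+2(I,J')-2(J,I').
\]
Cyclicity of the trace gives
\[
\omega(MY,Y)=2\tr(M\mu)\quad\text{for skew }M,\qquad
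\omega(X_3Y,X_4Y)+\tr\big([X_3,X_4]\,\mu\big)=0 .
\]
The first identity says that $\mu$ is a moment map for $G$. The second says that
\begin{equation}\label{section}
\sigma=\big(X_3Y,\,[X_3,X_4]\big),\qquad \sigma'=\big(X_4Y,\,\mu(Y)\big)
\end{equation}
define a model. We call it the \emph{model with a plane}, and denote its Euler characteristics by $\la f\ra_n^w$. The finiteness of its fixed locus is checked in Lemma \ref{fixed}.

Omitting $I$ and $J$ gives the model of $\mM_n(\CC^4)$, and we put
\[
\la f\ra_n=\chi\big(\mM_n(\CC^4),\Ov\otimes f\big)=\chi(\mK\otimes f).
\]
Here the points of $\bar Z$ are the points of $\Sym^n\CC^4$, so only the origin is fixed.

\subsection{Finiteness of descendents}

\begin{lemma}\label{finite}
The functional $\la-\ra_n$ factors through a finite-dimensional quotient algebra of $R(G)\otimes\KK$.
\end{lemma}

\begin{proof}
Let $\tilde U=\GL(V)\times_GU$ be the space of non-degenerate forms together with four self-adjoint operators. Define $\tilde Z$ in the same way, and let $D\subset\GL(V)$ be a maximal torus. Then $K_0^{G\times T}(Z)=K_0^{\GL(V)\times T}(\tilde Z)$ injects into $K_0^{D\times T}(\tilde Z)$. The ring $R(G)$ is generated by exterior powers of $V$. So it suffices to show that the support of $[\mK]$ in $D\times T$ has finite generic fibre over $T$.

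Let $t\in T$ be very general and put $\Gamma=t_1^\ZZ t_2^\ZZ$. Suppose that $d\in D$ has an eigenvalue $c$ with $c^2\notin\Gamma$. Let $\lambda$ be the endomorphism equal to $1$ on the eigenspaces with eigenvalue in $c\Gamma$, to $-1$ on those with eigenvalue in $c^{-1}\Gamma$, and to $0$ on the others. At a fixed point of $(d,t)$ in $\tilde U$, the operator $\lambda$ is skew and commutes with all $X_i$. Hence
\[
\tr\big(\lambda[X_3,X_1]\big)=\tr\big(\lambda[X_4,X_2]\big)=0,\qquad \tr\lambda^2\ne0 .
\]
On this fixed locus, $\lambda$ therefore splits off a line bundle from $\Lambda$ along which $\sigma$ and $\sigma'$ vanish. Its weight is $t_1t_3=1$. So the restriction of $\mK$ has a tensor factor $\mO\oplus\mO[1]$, and it acts by zero on K-theory.

After localizing at $(d,t)$, the class $[\mO_{\tilde U}]$ is pushed forward from the fixed locus. Thus $[\mK]$ vanishes at $(d,t)$. The fibre of the support over $t$ is closed and countable, so it is finite.
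\end{proof}

In particular, insertions such as $\det(1-xV)^{-1}$ are rational functions of $x$, and may be expanded at either $0$ or $\infty$.

\section{The determinant formula}

We compute $\la f\ra_n^w$ in two ways. It is a descendent invariant of $\CC^4$. It is also a rational function of $w$ whose residues are invariants of the same kind with smaller $n$. Comparing the two proves Theorem \ref{thmdet}.

\subsection{Fixed points}

The function $\ell_{kl}=(I,X_1^{k-1}X_2^{l-1}I)$ is $G$-invariant and takes values in the character $w^2t_1^kt_2^l$.

\begin{lemma}\label{fixed}
Let a subtorus of $T\times\CC^*$ surject onto $T$, and suppose that it fixes a point of $\bar Z$ other than the origin in the model with a plane. Up to exchanging $(I,w)$ and $(J,w^{-1})$, it satisfies $w^2t_1^kt_2^l=1$ for unique $k,l\ge1$ with $kl\le n$. Its fixed locus is then a line with coordinate $\ell_{kl}$. Over $\ell_{kl}\neq0$ the closed orbits are
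\[
V=V_0\perp V',\qquad V_0=\CC[X_1,X_2]/(X_1^k,X_2^l),\qquad I=1,\qquad J=X_3=X_4=0,
\]
with all $X_i$ vanishing on $V'$.
\end{lemma}

\begin{proof}
At a point of $Z$, let $V_0$ be generated from $I,J$ by $X_1,X_2$. It is killed by $X_3$ and $X_4$. Its radical $V_1$ is an invariant isotropic subspace, and we can degenerate along the filtration $V_1\subset V_1^\perp\subset V$. So $V_0$ is non-degenerate on a closed orbit. The $X_i$ commute on $V'=V_0^\perp$. At a fixed point their joint spectrum is the origin, so they vanish on $V'$.

Let $P$ be a word in $X_1,X_2$ of weight $t^P$. The invariants $(I,PI)$, $(I,PJ)$, $(J,PJ)$ have weights $t_1t_2t^P$ times $w^2$, $1$, $w^{-2}$. At a fixed point each vanishes unless its weight is trivial. The second weight is never trivial, and the first and third cannot both be trivial, even for different words.

We may therefore assume that $J$ is orthogonal to $V_0$, so $J=0$. Then $X_1$ and $X_2$ commute, and $(I,X_1^iX_2^jI)$ is non-zero for exactly one pair $(i,j)=(k-1,l-1)$. Since $V_0$ is non-degenerate, it has the stated form.
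\end{proof}

\subsection{The plane as a descendent}

Put
\[
Q_w(x)=\frac{(1-\kappa'x/w)(1-x/\kappa'w)}{(1-\kappa x/w)(1-x/\kappa w)},\qquad z=w+w^{-1}.
\]
For orthogonal $V$, the determinant $\det Q_w(V)$ depends on $w$ only through $z$. The product over a rectangle telescopes, so we have
\begin{equation}\label{Q}
\det Q_w(V_\alpha)=\frac{z-z'_\alpha}{z-z_\alpha},\qquad
\log\det Q_w(V)=\sum_{j>0}\frac{[t_1^j][t_2^j]}{j\,w^{j}}\tr V^j .
\end{equation}

\begin{proposition}\label{plane}
We have $\la f\ra_n^w=\la f\det Q_w(V)\ra_n$.
\end{proposition}

\begin{proof}
Replace $J$ by $\varepsilon J$ in \eqref{section}. At $\varepsilon=0$ all $X_i$ commute and $X_3,X_4$ kill $I$. So $(I,PJ)$ can be non-zero only for words in $X_1,X_2$, and then its weight is non-trivial. The invariants $(I,PI)$ and $(J,PJ)$ have non-trivial $w$-weight. Hence the fixed locus is the origin for every $\varepsilon$, and we may set $\varepsilon=0$ by Lemma \ref{formal} ii).

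The section no longer involves $J$. By Lemma \ref{formal} i), we may give $J$ an independent weight and specialize it at the end. Now every invariant involving $I$ or $J$ has non-trivial weight. So we may also scale the components $X_3I$ and $X_4I$ to zero.

What remains is the model of $\mM_n(\CC^4)$ with free variables $I,J$ and two extra summands of $\Lambda$. Write $[V;x]=x^{n/2}\det(1-V/x)$. By Lemma \ref{finite}, the resulting power series is the expansion of the rational function
\[
\Big\la f\,\frac{[V;t_3\kappa w]\,[V;t_3\kappa/w]}{[V;\kappa w]\,[V;\kappa/w]}\Big\ra_n ,
\]
in which we have already specialized the weight of $J$. Since $t_3\kappa=1/\kappa'$ and $[V;x^{-1}]=(-1)^n\det V\cdot[V;x]$, the fraction equals $\det Q_w(V)$.
\end{proof}

From now on we regard $\la f\ra_n^w$ as a rational function $\la f\ra_n(z)$. Its value at $z=\infty$ is $\la f\ra_n$.

\subsection{Computing the residues}

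\begin{proposition}\label{recursion}
We have
\begin{equation}\label{rec}
\la f\ra_n(z)=\la f\ra_n+\sum_{|\alpha|\le n}\frac{\rho_\alpha}{z-z_\alpha}\,\big\la f(V_\alpha\oplus-)\big\ra_{n-|\alpha|}(z'_\alpha).
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{formal} i) and \ref{fixed}, poles can occur only at the points $z_\alpha$. The element $-1\in G$ acts trivially on the model of $\mM_n(\CC^4)$. By Proposition \ref{plane}, the substitution $z\mapsto-z$ therefore amounts to $f(V)\mapsto f(-V)$. So it suffices to treat $\alpha=(k,l,+)$, on the subtorus $w=t_1^{-k/2}t_2^{-l/2}$.

\emph{Step 1: passing to a slice.} Add to $\Lambda$ a line of weight $w^2t_1^kt_2^l$, and add $\ell_{kl}$ to $\sigma$. This multiplies the Euler characteristic by $[w^2t_1^kt_2^l]$. It also makes the fixed locus of the subtorus finite, so the pole is simple.

Restrict to the subtorus. By Lemma \ref{formal} ii) we may replace $\ell_{kl}$ by $\ell_{kl}-1$. The only fixed point is now the orbit $Y_0$ described in Lemma \ref{fixed}, with stabilizer $O(V')$. The torus fixes $Y_0$ once we let it act on $V_0$ through $V_\alpha$. We restrict the model to a linear slice at $Y_0$.

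\emph{Step 2: removing the linear part.} Write the slice as $H\oplus H'$, where $H$ is the kernel of $ds$, and put $K=ds(H')$. Consider the isotropic sections
\[
s_\varepsilon(h,h')=\varepsilon^{-2}s\big(Y_0+\varepsilon h+\varepsilon^2h'\big),\qquad s_0=ds(h')+s^{(2)}(h),
\]
where $s^{(2)}$ is the quadratic term of $s$. Isotropy gives $s^{(2)}(h)\in K^\perp$. After translating $h'$ by a function of $h$, the section $s_0$ is the sum of the identity of $K$ and the induced map
\[
\bar s:H\longrightarrow K^\perp/K .
\]
We show in Step 3 that the origin is the only fixed point for $\bar s$. For $\varepsilon\neq0$, the other fixed points are obtained from those at $\varepsilon=1$ by an expanding dilation, so they do not approach the origin. Thus Lemma \ref{formal} ii) lets us replace $s_1$ by $s_0$.

\emph{Step 3: identifying $\bar s$.} The image $K$ is the sum of four pieces. One is the added line, because rescaling $I$ changes $\ell_{kl}$ and no other component. The next is $K_\mu=\operatorname{im}d\mu$, which is the annihilator of the stabilizer $\wedge^2V'$. The last two are the images $K_i$ of $X_i\mapsto X_iY_0$ for $i=3,4$. These two maps have kernel $\Sym^2V'$, because $I$ generates $V_0$. It follows that $H$ is the sum of two copies of $\Sym^2V'$ and the hyperplane $d\ell_{kl}=0$ in the symplectic slice $\ker d\mu/\mathfrak gY_0$.

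We decompose everything into blocks for $V=V_0\perp V'$.

The off-diagonal blocks of $Y$, $X_3Y$ and $X_4Y$ all lie in $V'\otimes(V_0^2\oplus W)$, with the same form $\omega$. The off-diagonal parts of $\mathfrak gY_0$, $K_3$ and $K_4$ are all given by $M\mapsto MY_0$ for $M\in\operatorname{Hom}(V_0,V')$. They are therefore the same isotropic subspace $V'\otimes V_0$. So in all three cases the reduction is $V'\otimes W'$, for a single symplectic plane $W'$ with character
\[
W'=W-[t_1][t_2]V_0=z'_\alpha .
\]

The $(V_0,V_0)$ block of $K^\perp/K$ is zero. For the components $\mu$ and $[X_3,X_4]$ this follows from the description of $K_\mu$. For the others it is the identity $2\dim\wedge^2V_0+2\dim V_0=2\dim\Sym^2V_0$. The $(V_0,V_0)$ block of the symplectic slice has character
\[
\Sym^2V_0\,(t_1+t_2)+\kappa V_0W-\wedge^2V_0\,(1+t_1t_2)=\kappa V_0(W+W')=\sum_{i=1-k}^k\sum_{j=1-l}^lt_1^it_2^j .
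\]
Here we used $(t_1^{1/2}+t_1^{-1/2})(t_2^{1/2}+t_2^{-1/2})\,\psi^2V_0=V_0(W+W')$. The equation $d\ell_{kl}=0$ removes the trivial weight and leaves a representation $H_0$.

On $H$, the operators $X_3,X_4$ lie in $\Sym^2V'$ and act through the factor $V'$. The $\wedge^2V'$ component of $\mu$ is the moment map of $O(V')$. Hence $\bar s$ does not involve $H_0$, and it is exactly the section \eqref{section} for $(V',W')$. The weights of $W'$ are $(t_1^{k/2}t_2^{-l/2})^{\pm1}$, so by Lemma \ref{fixed} only the origin is fixed.

\emph{Step 4: the constant.} Apply Lemma \ref{formal} iii) with $K_-=K_\mu\oplus K_4$. Its dimension is $n^2-(n-kl)^2\equiv kl$ modulo $2$. It contains $V'$ an even number of times, so $O(V')$ acts trivially on its determinant. On the subtorus we obtain
\[
[w^2t_1^kt_2^l]\,\la f\ra_n^w=\frac{(-1)^{kl}}{\prod_{x\in H_0}[x]}\,\big\la f(V_\alpha\oplus-)\big\ra_{n-kl}(z'_\alpha).
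\]
There the ratio $(z-z_\alpha)/[w^2t_1^kt_2^l]$ equals $-\tfrac12[t_1^kt_2^l]$. This gives $\rho_\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thmdet}}

Write $R_\beta=\det R(V_\beta)$, and let $1+\mathsf K$ be the matrix in \eqref{tau}. By \eqref{Q}, the matrix defining $\tau[RQ_w]$ has the same principal minors as the one with entries
\[
\delta_{\alpha\beta}+\mathsf K_{\alpha\beta}\frac{z-z'_\alpha}{z-z_\beta}=\delta_{\alpha\beta}+\mathsf K_{\alpha\beta}+\frac{\rho_\beta R_\beta}{z-z_\beta}.
\]
This is a rank one perturbation of $1+\mathsf K$. So $\psi(z)=\tau[RQ_w]/\tau[R]$ equals $1+\sum_\beta\rho_\beta R_\beta v_\beta/(z-z_\beta)$, where $(1+\mathsf K)v=(1,1,\dots)^\top$. The last equation says that $v_\alpha=\psi(z'_\alpha)$. Thus
\begin{equation}\label{soliton}
\psi(z)=1+\sum_\alpha\frac{\rho_\alpha R_\alpha}{z-z_\alpha}\,\psi(z'_\alpha).
\end{equation}
The classes $\det R(V)$ span $R(G)\otimes\KK$. Hence the right-hand side of \eqref{minors} also satisfies \eqref{rec}.

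Let $\Delta_n$ be the difference of the two sides of \eqref{minors}. Let $n>0$, and assume that $\Delta_j=0$ for $j<n$. Then \eqref{rec} gives $\Delta_n(f\det Q_w(V))=\Delta_n(f)$ for all $f$. By \eqref{Q}, $\Delta_n$ vanishes on the ideal generated by $\tr V^j$ for $j>0$. This ideal contains the unit $\det V$, so $\Delta_n=0$. \qed

\section{Virtual structure sheaves on projective 4-folds}\label{secglobal}

We lift the class $[\mK]$ to a sheaf that does not depend on coordinates and that factorizes over disjoint supports. These two properties reduce projective 4-folds to $\CC^4$. We work in the analytic topology, where volume-preserving charts exist. For a complex 4-fold $O$, let $Z(O)$ be the space of self-adjoint $\mO_O$-module structures on $V$, so that $\mM_n(O)=[Z(O)/G]$.

\subsection{Changing coordinates}

In the model of $\mM_n(\CC^4)$ we have $U=\Sym^2V\otimes\CC^4$ and $\EE=\wedge^2V\otimes\wedge^2\CC^4$. The spinor module $\mathbb S=\wedge^\bullet\Lambda^*\otimes(\det\Lambda)^{1/2}$ is a representation of $G\times\SL_4$. Let $C\subset\EE\times Z$ be the normal cone of $Z$ in $U$. It is isotropic, and it is invariant under translation by the image of $ds$ \cite{BF}.

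We define the $\ZZ/2$-graded sheaf $\Ov$ on $Z$ as the cohomology of $\mO_C\otimes\mathbb S$. The differential is Clifford multiplication $\mathsf c(e)$ by the tautological section $e$. By deformation to the normal cone, the class of $\Ov$ is $[\mK]$.

\begin{proposition}\label{natural}
Let $O\subset\CC^4$ be open, and let $\varphi:O\to\CC^4$ be a volume-preserving open embedding. There are canonical $G$-equivariant isomorphisms $\Ov\cong\varphi^*\Ov$ over $Z(O)$, compatible with composition.
\end{proposition}

\begin{proof}
We work near the sheaves with a given finite support $\Sigma$, and use germs at $\Sigma\times\Sigma$ of functions of $(x,x')$. Over $Z$ they act on $\End V$ by left and right multiplication. Put $\mathsf d=x-x'$. The complex $(\End V\otimes\wedge^\bullet\CC^4,\mathsf d\wedge)$ computes $\operatorname{Ext}^\bullet(F,F)$, and $ds=\mathsf d\wedge$.

\emph{Step 1: a matrix.} There is an $\SL_4$-valued germ $A$ with
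\[
A(x,x')=A(x',x),\qquad \varphi(x)-\varphi(x')=A\,\mathsf d .
\]
This is clear at points off the diagonal. At a point of the diagonal, start with $\int_0^1d\varphi(x'+t\mathsf d)\,dt$, whose determinant is $1$ modulo the ideal $(\mathsf d)$. Any symmetric unit of this kind is a product $\prod_j(1+c_j\mathsf d_j)$ with $c_j$ antisymmetric in $(x,x')$. For $i\ne j$, the matrix $1+c_j\,e_i\otimes(\mathsf d_je_i^*-\mathsf d_ie_j^*)$ fixes $\mathsf d$ and has determinant $1+c_j\mathsf d_j$. So we can correct the determinant.

Symmetric functions act on $\wedge^2V$ by commuting self-adjoint operators. Therefore $\wedge^2A$ is an isometry of $\EE$ over $Z$. The group of symmetric $\SL_4$-valued germs retracts onto a product of copies of $\SL_4$. So its action has a unique lift to $\mathrm{Spin}(\EE)$, and it acts on $\mathbb S$.

\emph{Step 2: the cone is preserved.} Let $\mathfrak a$ be the ideal of $Z$ in $U$. Modulo $\mathfrak a^2$, the section $s$ is the Koszul cocycle representing the obstruction to extending $F$ over $\mO_U/\mathfrak a^2$. The obstruction class does not depend on coordinates. The map $\wedge^\bullet A$ is induced by an isomorphism between the two Koszul resolutions of the diagonal.

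Extend the map induced by $\varphi$ locally from $Z$ to $U$. It follows that $\varphi^*s$ and $(\wedge^2A)s$ agree modulo $\mathfrak a^2$ and the image of $ds$. Normal cones are functorial and invariant under this image, so $\wedge^2A$ maps $C$ into $\varphi^*C$. The same holds for the inverse. We obtain an isomorphism $\Ov\cong\varphi^*\Ov$ which is multiplicative in $(\varphi,A)$.

\emph{Step 3: independence of $A$.} Two choices differ by a symmetric germ fixing $\mathsf d$. These germs form a connected group. Off the diagonal they take values in $\SL_3\ltimes\CC^3$, and on the diagonal they contract to $1$ by shrinking $x-x'$. So it suffices to show that a symmetric traceless $B$ with $B\mathsf d=0$ acts by zero on cohomology.

Such a $B$ acts on the Koszul complex $(\wedge^\bullet\CC^4,\mathsf d\wedge)$ as a derivation, and it is zero in top degree. It is therefore null-homotopic. By averaging, we make the homotopy compatible with the wedge pairing and antisymmetric in $(x,x')$. Its component on $\wedge^2$ gives a map $h:\EE\to U$ with
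\[
B|_\EE=ds\circ h-(ds\circ h)^*,\qquad \tr(h\circ ds)=0 .
\]
The trace vanishes because $B$ is traceless on $\wedge^0$ and on $\wedge^1$.

Choose a basis of $U$. Let $f_j$ be its image under $ds$, and let $h_j$ be the image of the dual basis under $h^*$. Let $\partial_j$ be the derivative on $C$ along $f_j$. Then
\[
\Big[\mathsf c(e),\sum_j\mathsf c(h_j)\partial_j\Big]=\sum_j(h_j,e)\,\partial_j+\sum_j\mathsf c(h_j)\mathsf c(f_j).
\]
On $C$ we have $(f_j,e)=0$, so the first sum is the vector field of $B$. Since $\sum_j(h_j,f_j)=0$, the second sum is minus the spin lift of $B$. Thus the action of $B$ on $\mO_C\otimes\mathbb S$ is null-homotopic.
\end{proof}

\begin{definition}
Let $X$ be a Calabi--Yau 4-fold. Every finite subset of $X$ has a neighbourhood with a volume-preserving embedding in $\CC^4$. By Proposition \ref{natural}, the local sheaves glue to a sheaf $\Ov$ on $\mM_n(X)$. For a tautological bundle $f$, we define $\chi(\mM_n(X),\Ov\otimes f)$ as the Euler characteristic of the $G$-invariant direct image on $\Sym^nX$.
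\end{definition}

This direct image is coherent, because in each chart it is the analytification of an algebraic one.

\subsection{Factorization}

\begin{lemma}\label{factor}
For $O=O_1\sqcup O_2$, the restriction of $\Ov$ to $\mM_{n_1}(O_1)\times\mM_{n_2}(O_2)$ is canonically isomorphic to $\Ov\boxtimes\Ov$. These isomorphisms are associative, and exchanging the factors introduces the extra sign $(-1)^{n_1n_2}$.
\end{lemma}

\begin{proof}
In a chart, write $V=V_1\perp V_2$ and $\EE=\EE_1\oplus\EE_2\oplus\EE_{12}$. The Koszul complex of $\mathsf d$ is exact on $V_1\otimes V_2$. So the off-diagonal equations cut out the off-diagonal variables, modulo $G$, transversally. Hence $C=C_1\times C_2\times K$, where $K\subset\EE_{12}$ is the maximal isotropic image of $\mathsf d\wedge$. The factor $K$ contributes a line bundle.

Locally we can move $\mathsf d$ to the constant vector $e_3$ by an $\SL_4$-valued germ on $O_1\times O_2$. Then $K=\Lambda\cap\EE_{12}$, and the line bundle is even and trivial. The germs fixing $e_3$ form a perfect group, so they act trivially on it. The trivialization is therefore canonical and compatible with Proposition \ref{natural}. For several open sets it is the product over pairs, which gives associativity.

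Exchanging the factors replaces $\mathsf d$ by $-\mathsf d$. The diagonal torus of $\SL_4$ acts on the line by $(\det K)^{1/2}=t_3^{n_1n_2}$, and setting $t_3=-1$ gives the sign.
\end{proof}

\subsection{Proof of Theorem \ref{thmproj}}

Put $\mathsf H=\SL_4\times\prod_j\GL_{\mathrm{rk}E_j}$. The direct images on $\Sym^nO$ which define $K_O$ are \emph{natural} in the following sense. They are defined for all $(O,E_1,\dots,E_M)$, and they are functorial for volume-preserving open embeddings. Automorphisms act on their fibres through finite jets. On $\CC^4$ they are algebraic, and algebraic families of polynomial shears act algebraically, since for a shear we can take $A$ polynomial and unipotent.

\emph{Step 1: d\'evissage.} Take a natural sheaf and a diagonal stratum which is open in its support. The stratum is the image of the $k$-tuples of distinct points under a map $\pi:O^k\to\Sym^nO$. Let $\Gamma\subset S_k$ be the stabilizer of $\pi$.

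Filter the sheaf by powers of the ideal of the stratum. Filter again so that the unipotent radicals of the jet groups act trivially on the fibres over the stratum. Each graded piece is then isomorphic over the stratum to $(\pi_*P)^\Gamma$, where $P$ is the bundle associated with a representation of $\mathsf H^k\rtimes\Gamma$. On $\CC^4$ the filtrations and the isomorphism are algebraic, because compositions of shears act transitively on $k$-tuples of distinct points. The closure of the graph of the isomorphism is thus a natural sheaf. It maps to both sheaves, with kernels and cokernels of smaller support.

By induction on the support and the K\"unneth formula, there is a universal power series $\Phi$ with $K_O(-q,\vec y)=\Phi$. Its coefficients are polynomials in the quantities
\[
x_{k,P}=\psi^k\chi(O,P),\qquad k\ge1,\quad P\in\operatorname{Irr}(\mathsf H).
\]
This holds for projective $O$. It also holds equivariantly for disjoint unions of copies of $\CC^4$.

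\emph{Step 2: determining $\Phi$.} Let an automorphism permute $l$ copies of $\CC^4$ cyclically, and let its $l$-th power be a generic $h\in\mathsf H$. Put $\chi_P(h)=\chi(\CC^4,P)(h)$. The trace of $x_{k,P}$ is $l\chi_P(h^{k/l})$ if $l\mid k$, and zero otherwise. No non-zero linear form in the $x_{k,P}$ vanishes on all these points, as one sees by taking $l$ to be the largest $k$ that occurs. So their sums are Zariski dense, for any finite set of variables.

By Lemma \ref{factor}, $\log\Phi$ is additive on these sums. It is therefore linear, and we can write $\log\Phi=\sum_kx_{k,\sG_k}/k$ with $\sG_k\in R(\mathsf H)_{\mathbb Q}[[q,\vec y]]$. The substitution $q\mapsto-q$ absorbs the sign in Lemma \ref{factor}. Evaluating on one $l$-cycle thus gives
\[
\sum_j\frac1j\,\chi_{\sG_{lj}(q,\vec y)}(h^j)=\sum_j\frac1j\,\chi_{\sG_j(q^l,\vec y^{\,l})}(h^j).
\]
Suppose that $\sG_l(q,\vec y)\neq\sG_1(q^l,\vec y^{\,l})$ for some $l$. Take the lowest order in $q$ at which this happens, and then the largest such $l$. At that order only the terms with $j=1$ differ, which is a contradiction. So $\Phi=\Exp\chi(O,\sG)$ with $\sG=\sG_1$. The coefficients of $\sG$ are integral by induction, because those of $\Phi$ are integral combinations of products of Schur functors.

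\emph{Step 3: restricting to $T$.} On $T$ we have $\chi(\CC^4,P)=P/[t_1]^2[t_2]^2$, so Theorem \ref{thmdet} gives \eqref{G}. The Chern character of $\sG$ is a series in $c_2,c_3,c_4$ and the Chern classes of the $E_j$. With $t_i=e^{\epsilon_i}$, restriction to $T$ is the substitution
\[
c_2=-(\epsilon_1^2+\epsilon_2^2),\qquad c_3=0,\qquad c_4=\epsilon_1^2\epsilon_2^2 .
\]
It loses only the multiples of $c_3$. By Riemann--Roch, these enter $\chi(X,\sG)$ only through the numbers $c_1(E_j)\cdot c_3(X)$. \qed

\section{Computing the Segre series}

We take the cohomological limit and derive the KP equations. Their classical limit is an evolution equation, whose initial value is the Seiberg--Witten solution. We solve it by periods of a quotient of theta functions. A similar quotient solves the loop model on random lattices \cite{EK}.

\subsection{The cohomological limit and the KP hierarchy}\label{seckp}

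Let $\mathsf Z[\mathsf R]$ be the determinant \eqref{tau} over rectangles $\alpha=(k,l)$, with the additive data
\begin{gather*}
z_\alpha=\tfrac14(k\epsilon_1+l\epsilon_2)^2,\qquad z'_\alpha=\tfrac14(k\epsilon_1-l\epsilon_2)^2,\\
R_\alpha=\prod_{\substack{0\le i<k\\0\le j<l}}\mathsf R\Big(\big(i-\tfrac{k-1}2\big)\epsilon_1+\big(j-\tfrac{l-1}2\big)\epsilon_2\Big),
\end{gather*}
and with $[t_1^it_2^j]$ replaced by $i\epsilon_1+j\epsilon_2$ in $\rho_\alpha$. It is the limit of the block of $\tau[R]$ with sign $+$ whenever $\beta^{-4}R(e^{\beta\phi})\to\mathsf R(\phi)$. Equation \eqref{soliton} continues to hold.

Put $z=a^2$, and define $\xi=\sum_{k>0}s_kz^k$ by
\begin{equation}\label{xi}
\frac4\hbar\sinh\Big(\frac{\epsilon_1\partial_a}2\Big)\sinh\Big(\frac{\epsilon_2\partial_a}2\Big)\,\xi=-\log\big(\mathsf R(a)\mathsf R(-a)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmkp}]
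Summing \eqref{xi} over a rectangle gives $R_\alpha=\exp\big((\xi(z'_\alpha)-\xi(z_\alpha))/\hbar\big)$. So $\mathsf Z$ is a soliton tau function with wave function $\Psi=e^{\xi/\hbar}\psi$. We recall the reason, since we need the equations. By \eqref{soliton},
\[
\Res_{z=z_\alpha}\Psi=\rho_\alpha\Psi(z'_\alpha),
\]
and these conditions do not involve the times. By induction on the order in $q$, a solution of the form $e^{\xi/\hbar}O(z^{-1})$ is zero. Hence
\begin{equation}\label{kp}
\hbar\,\partial_{s_k}\Psi=B_k(\hbar\partial_{s_1})\Psi,
\end{equation}
where $B_k$ is the unique monic differential operator of order $k$ that matches the non-negative powers of $z$.

For $\mathsf R=q$, equation \eqref{soliton} is the recursion which determines $Z^{\rm Nek}(a,-q)$, by \cite[eq.~(35)]{HJS}.
\end{proof}

We use the following results of Nakajima--Yoshioka, written in our normalization.

\begin{theorem}[\cite{NY1}, {\cite[§7]{NY2}}]\label{NY}
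The series $\hbar\log Z^{\rm Nek}(a,-\sq)$ is regular at $\epsilon_1=\epsilon_2=0$. At $\epsilon_2=0$ it equals $f_0+\epsilon_1^2f_1+O(\epsilon_1^4)$. If $u=z-\sq\,\partial f_0/\partial\sq$, then
\[
a=\frac1{2\pi i}\oint\sqrt{u+x-\sq/x}\ \frac{dx}x,\qquad f_1=\frac1{24}\log\frac{u^2+4\sq}{z^2}.
\]
\end{theorem}

Now let $\mathsf R=q(m-\phi)^{-r}$, and use the coordinates $\sq=qm^{-r}$ and $\eta=m^{-2}$. Then $\xi=\xi_0+(\epsilon_1^2+\epsilon_2^2)\xi_1+\cdots$, where
\[
\partial_a^2\xi_0=-2\log q+r\log(m^2-a^2),\qquad \xi_1=-\frac r{24}\log(1-\eta z).
\]
Put $F=\hbar\log\Psi$. Since $z_\alpha-z'_\alpha=|\alpha|\hbar$, we have
\begin{equation}\label{first}
F=\xi+z^{-1}\,\theta\big(\hbar^2\log\mathsf Z\big)+O(z^{-2}).
\end{equation}
The equations \eqref{kp} are polynomial in $\hbar$ and in the derivatives of $F$. Together with Theorem \ref{NY}, this shows that $F$ is regular at $\epsilon_1=\epsilon_2=0$.

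At $\epsilon_2=0$, write $F=F_0+\epsilon_1^2F_1+\cdots$. Here \eqref{kp} says that $\partial_\eta F$ has no negative powers when expanded in $-\theta F$. Put $\hat u=-\theta F_0$. The first two orders in $\epsilon_1^2$ read
\begin{equation}\label{flow}
\partial_\eta F_0=P_0(\hat u),\qquad \big(\partial_\eta+P_0'(\hat u)\,\theta\big)F_1=P_1(\hat u),
\end{equation}
for some power series $P_0,P_1$. Because $F_i-\xi_i=O(z^{-1})$, these equations determine $F_0$ and $F_1$ from their values at $\eta=0$. Applying $\theta$ to the first one gives an equation for $\hat u$ alone, which determines $\hat u$ in the same way.

\subsection{Periods}

Fix a small $p>0$. For $p<|x|<1$, put
\[
v(x)=-4\sum_{k\ne0}\frac{kx^k}{1-p^k},\qquad \Theta(x)=(1-g)\sum_{k\in\ZZ}\frac{x^k}{1-gp^k}.
\]
Both extend meromorphically to $\CC^*$, with poles at $p^\ZZ$. The poles of $\Theta$ are simple, and $\Theta(px)=g^{-1}\Theta(x)$. Up to an affine transformation, $v$ is the Weierstrass function. Its finite critical values are
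\[
u_1=v(\sqrt p),\qquad u_2=v(-\sqrt p),\qquad u_3=v(-1)=\mathsf e .
\]
They satisfy $u_{1,2}=\mp8\sqrt p+O(p)$ and $u_1+u_2+u_3=\mathsf E_2$. For $u_2<u<u_3$, let $x_u\in(-1,-\sqrt p)$ solve $v(x_u)=u$. We define
\[
A(u)=\frac1{2\pi i}\oint_{|x|=\sqrt p}\Omega,\qquad B(u)=\int_{p/x_u}^{x_u}\Omega,\qquad \Omega=\sqrt{u-v}\ \Theta\,\frac{dx}x ,
\]
and continue analytically. The function $A^2=u+O(p)$ is a coordinate on $|u|>1/4$.

\begin{lemma}\label{periods}
\begin{enumerate}[label=\roman*)]
\item Near each of $u_1,u_2$, a constant linear combination $B_i$ of $A,B$ is holomorphic with a simple zero. Both $A$ and $B$ are constant multiples of $B_i\log(u-u_i)$ up to holomorphic functions. A loop around both points acts by $(A,B)\mapsto(-A,-B-4\pi iA)$.
\item We have $A(u_3)=\nu$, and $B-\frac r2(A-\nu)\log(u_3-u)$ is holomorphic near $u_3$.
\item The periods have moderate growth at $\infty$. As $u\to-\infty$, the branch of $B$ given by integration along the positive axis satisfies
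\[
\frac{dB}{dA}=\frac N2\log(-u)-\log\Big(p\prod_{j>0}(1-p^j)^{N(g^j+g^{-j})}\Big)+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) For $|u|<1/2$, symmetrize $\Theta$ under $x\mapsto p/x$. Then $A$ and $B$ become integrals of
\[
h(v)\sqrt{\frac{u-v}{(v-u_1)(v-u_2)}}\ dv
\]
over $[u_1,u_2]$ and $[u_2,u]$, with $h$ holomorphic and nowhere zero. The claims are the Picard--Lefschetz formula for the three branch points $u,u_1,u_2$, with $B_2=B$ and $B_1=B\pm2\pi iA$.

ii) Comparing zeros and poles gives $\sqrt{u_3-v}=2\sum_kx^k/(1+p^k)$. The constant term of its product with $\Theta$ is $\nu$.

For $u$ near $u_3$, the form $\Omega$ is single-valued outside small discs around $-p^\ZZ$. It is multiplied by $-g^{-1}$ under $x\mapsto px$. Let $\mathsf r_y$ be its integral around $y$, divided by $2\pi i$. The residue theorem on $\sqrt p<|x|<1/\sqrt p$ gives $-(1+g)A=\mathsf r_{-1}+\mathsf r_1$. Here $\mathsf r_1$ is independent of $u$, and $\mathsf r_{-1}$ vanishes at $u_3$. So
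\[
\mathsf r_{-1}=-(1+g)(A-\nu),\qquad \mathsf r_{-p}=-g^{-1}\mathsf r_{-1}.
\]
Expanding in $\log(-x)$ at the two endpoints shows that the singular part of $B$ is $\frac12(\mathsf r_{-1}-\mathsf r_{-p})\log(u_3-u)$. Finally, $(1+g)(1+g^{-1})=-r$.

iii) Moderate growth follows from the corresponding expansions at $x=1$ and $x=p$. Up to $o(1)$, the ratio $dB/dA$ is the integral of $(1-v/u)^{-1/2}\Theta\,dx/x$. Near $x=1$ we have $v\sim-4(\log x)^{-2}$. So up to $o(1)$ this is the integral of $\Theta\,dx/x$ from $pe^{\delta}$ to $e^{-\delta}$, where $\delta=(-u)^{-1/2}$. Integrate term by term and use $(1-g)(1-g^{-1})=N$.
\end{proof}

\subsection{Proof of Theorem \ref{thmsegre}}

\emph{Step 1: the limit.} Take $E_1=L^{\oplus r}$ and $e_1=-1$ in \eqref{G}, and let $u$ be the weight of $L$. Each coefficient $\sG_n|_T$ of $q^n$ is a rational function. Its Taylor coefficients in $y$ are Laurent polynomials, so every factor of its denominator involves $yu$.

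Put $t_i=e^{\beta\epsilon_i}$ and $yu=e^{-\beta m}$, and replace $q$ by $\beta^Nq$. The columns of \eqref{tau} with sign $-$ then differ from those of the identity by $O(\beta^r)$. So $\tau$ converges to $\mathsf Z$. The terms involving $\psi^k$ with $k\ge2$ in $\Log$ and $\Exp$ tend to zero. By the form of the denominators, the limit commutes with Taylor expansion in $\epsilon_1,\epsilon_2$. Riemann--Roch now gives the first formula of the theorem.

\emph{Step 2: the first equation in \eqref{flow}.} Let $q$ be given by \eqref{change} and put $c=m/\nu$. Set $a=cA$ and $b=2cB$, and define $f'$ by
\[
b=\partial_a\xi_0+8a\log(2a)-8a+f'(a).
\]
Here $\log q$ is read as $\log(-q)$, which does not affect derivatives in the parameters.

By Lemma \ref{periods} i) and ii), $f'/a$ is single-valued and holomorphic on $|u|>1/4$. By iii) and \eqref{change}, it vanishes at infinity. So $f'=\gamma/a+O(a^{-3})$ for a constant $\gamma$. By i), the form $b\,da-a\,db$ is holomorphic on $|u|<1/2$. Its integral over a circle is a non-zero multiple of $\gamma$, so $\gamma=0$. Thus $f'$ has a primitive $f=O(z^{-1})$, and we put $\tilde F_0=\xi_0+f$.

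Let $\partial$ be $\theta$ or $\partial_\eta$. The differential of the derivative of $\tilde F_0$ at fixed $a$ is the Wronskian
\[
d\big(\partial\tilde F_0\big)=\partial b\,da-\partial a\,db ,
\]
where the derivatives on the right are taken at fixed $u$. By i) the logarithms cancel, so $\partial\tilde F_0$ is holomorphic on $|u|<1/2$.

For $\partial=\theta$, it follows that $-\theta\tilde F_0=z-\theta f$ is an entire function of $u$. So it equals $c^2u$ plus a constant. For $\partial=\partial_\eta$, we obtain the first equation of \eqref{flow}.

Write $\la\varphi\ra$ for the constant term of $\varphi\Theta$. Then $A=\sum_j\binom{1/2}j\la(-v)^j\ra\, u^{1/2-j}$, where
\[
\la v^j\ra=O\big(p^{\lceil j/2\rceil}\big),\qquad \la v^{2j}\ra=\binom{2j}j(16p)^j+O(p^{j+1}).
\]
To leading order, $p=-\sq\eta^2/16$ and $c^2=\eta^{-1}$. Hence $-\theta\tilde F_0$ is holomorphic in $(\sq,\eta)$ near $0$, and at $\eta=0$ it is the function $u$ of Theorem \ref{NY}. By uniqueness, $-\theta\tilde F_0=\hat u$.

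Expanding $A^2$ at infinity gives
\[
\hat u=c^2\big(u-\la v\ra\big),\qquad \hat u=z+\frac{c^4}{4z}\big(\la v^2\ra-\la v\ra^2\big)+O(z^{-2}).
\]
By \eqref{first}, the coefficient of $z^{-1}$ is $-\theta^2\mF_0$. The definitions give $\la v\ra=-4\lambda_1$. The differential equation of the Weierstrass function gives
\[
\frac{\la v^2\ra}{16}=\frac{\lambda_3-\mathsf E_2\lambda_1}6-\frac p{12}\frac{d\mathsf E_2}{dp}.
\]
This proves \eqref{F0}.

\emph{Step 3: the second equation in \eqref{flow}.} Put $\hat u_i=c^2(u_i+4\lambda_1)$ and
\[
\tilde F_1=\frac1{24}\log\frac{(\hat u-\hat u_1)(\hat u-\hat u_2)}{z^2}-\frac r{24}\log\frac{\hat u_3-\hat u}{m^2}.
\]
Since $z=m^2$ at $u_3$, the function $\tilde F_1-\xi_1$ is holomorphic on $|u|>1/4$. It vanishes at infinity, and at $\eta=0$ it equals $f_1$.

Consider the vector field $\mathfrak d=\partial_\eta+P_0'(\hat u)\theta$, taken at fixed $a$. We have $\mathfrak d\hat u=-(\theta P_0)(\hat u)$, so $\mathfrak d$ is holomorphic over $|u|<1/2$. It kills $a$ by definition. It kills $b$ because $\partial_\eta b=\partial_aP_0(\hat u)$ and $\theta b=-\partial_a\hat u$. By Lemma \ref{periods} i), it is therefore tangent to the divisors $u=u_1$ and $u=u_2$.

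Hence $\mathfrak d\tilde F_1$ is holomorphic on the disc. So $\tilde F_1$ solves \eqref{flow}, and $\tilde F_1=F_1$. By \eqref{first}, the coefficient of $z^{-1}$ in $F_1-\xi_1$ is $-\theta\mF_2$. Therefore
\[
24\,\theta\mF_2=\hat u_1+\hat u_2-r(\hat u_3-m^2),
\]
which is \eqref{F2}. \qed

\begin{remark}
Let $r=1$. Over $n$ distinct points, the $G$-invariants of $\Sym^\bullet L^{[n]}$ are the functions on the linear span of these points in the embedding by $L^2$. So $2^{5n}S_n$ may be viewed as a virtual degree of the $n$-th secant variety. With $x=q/(2m)^5$, formulae \eqref{F0} and \eqref{F2} give
\[
\mF_0=(2m)^4\Big(x-\frac12x^2+\frac{16}3x^3-\frac{263}2x^4+\cdots\Big),\qquad
\mF_2=(2m)^2\Big(\frac12x^2-\frac{80}3x^3+\cdots\Big).
\]
For an abelian 4-fold of degree $d=16c_1(L)^4$, we obtain $2^{10}S_2=(d^2-126d)/2$, which is the classical double point formula. We record this only as a check, and we do not claim that virtual and actual degrees agree for all $n$.
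\end{remark}

\end{document}
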